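\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{An exact effective temperature for slowly sheared networks of frictional contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tracers in a slowly sheared granular packing have been found to share one ratio of diffusivity to mobility, which agrees within error with the temperature of Edwards' ensemble. We prove both properties for a mechanical model with no heat bath: a finite network of elastic contacts that stick, fail at random thresholds and slip against Coulomb friction. Every tracer, whatever its size, shape or direction of motion, obeys the Einstein relation exactly. The temperature is the mean excess work needed to break a contact, and the unique steady state is Edwards' measure at this temperature. The Einstein relation is the weak-force limit of a symmetry that holds for any force. Conversely, in a nondegenerate network Edwards' hypothesis singles out the failure law used here.
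\end{abstract}
\maketitle

A packing under slow shear has no thermal motion, yet a marked grain diffuses, and it drifts when pulled. The ratio of its diffusivity $D$ to its mobility $\chi$ deserves the name of temperature only if it does not depend on the probe \cite{ckp}. Song, Wang and Makse \cite{swm} measured this ratio in a Couette cell, along one direction and for spheres of a few sizes and densities, and found a common value to about 10\%. They left open whether other shapes, directions and observables give the same value, and whether Boltzmann statistics lies behind it.

The experimental evidence has since grown \cite{wsbm}. The strongest test that we know is that of Zeng {\it et al.} \cite{zeng}, who compared $D/\chi$ under cyclic shear with the product of the pressure and Edwards' compactivity \cite{edwards}, and obtained the ratio $0.91\pm0.12$. The theoretical support comes from mean-field glasses \cite{ckp,bbk} and from simulations \cite{bkls,mk,ono}. For a chain of blocks with dry friction, Edwards' measure has been postulated, solved and compared with simulated tapping \cite{gradenigo}. Exact results point the other way: the measure fails in solvable spin chains \cite{desmedt}, and far from equilibrium the fluctuation-dissipation temperature can depend on the observable \cite{martens}. We know of no model of sheared frictional matter in which the two temperatures have been derived from the dynamics without approximation.

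Here we give such a derivation. It covers every tracer and every direction, at all strain intervals and in a network of any finite size. It gives the value of the temperature and the complete steady state. These are theorems about a model, and we report no experiments or simulations.

{\bf Model.---}
We keep the contact network fixed and let slip accumulate on it, as elastoplastic models of amorphous solids do \cite{nicolas}. Let $u$ collect the translations and rotations of the grains. At shear strain $\gamma$, the relative displacements across the $n$ contacts form the vector $Bu+\gamma b$. The matrix $B$ and the vector $b$ encode the geometry and the walls, and we take $B$ to be injective. Contact $c$ is a spring of stiffness $k_c>0$ in series with a slider of position $x_c$ \cite{cundall}. The contact forces are $\tau=k(Bu+\gamma b-x)$, where $k$ is the diagonal matrix of the $k_c$.

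A tracer is any coordinate $z=\phi\cdot u$ with $\phi\neq0$, and an external force $F$ acts along it. It may be the position of one grain in any direction, its angle, or the center of a group of grains. The size, shape and stiffness of the tracer enter only through the data of the network. Solving the force balance $B^T\tau=F\phi$ gives
\begin{equation}
\tau=Fs+K(\gamma b-x),\qquad z=s\cdot(x-\gamma b)+F\,\phi\cdot(B^TkB)^{-1}\phi ,
\end{equation}
where
\begin{equation}
s=kB(B^TkB)^{-1}\phi,\qquad K=k-kB(B^TkB)^{-1}B^Tk .
\end{equation}
The matrix $K$ is symmetric and positive semidefinite, and $Kk^{-1}K=K$. Its range, of dimension $r$, consists of the force networks in balance. Its kernel is the range of $B$. We call these slip patterns mechanisms, since they move grains without stretching any spring. Apart from the mean flow and a constant elastic shift, the tracer moves by
\begin{equation}
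Z=s\cdot[x(\gamma)-x(0)] .
\end{equation}

While all the sliders stick, spring $c$ is stretched by $V_c$ per unit strain, with $V=k^{-1}Kb$. Note that $KV=kV$ and $s\cdot V=0$. We make two assumptions on the network.

(a) The shear loads every contact. We orient the contacts so that $V_c>0$; then also $K_{cc}>0$.

(b) The forces of sliding friction $f_c>0$ are in balance, $B^Tf=0$, so that the packing admits steady sliding. An example is $f=\Gamma kV$, with $\Gamma$ a yield strain.

The overload $g=\tau-f$ can then be written as
\begin{equation}
g=Fs-K\xi,\qquad \xi=x-\gamma V+k^{-1}f .
\end{equation}
We write $g^\pm=\max(\pm g,0)$ componentwise, and $U=\frac12\,\xi\cdot K\xi$. At $F=0$ this is the elastic energy of the overloads, $\sum_cg_c^2/2k_c$.

Two rules define the dynamics. The first says when a contact fails. The shear does work $V_cg_c\,d\gamma$ on contact $c$ in excess of sliding friction. The contact fails when $\int V_cg_c^+d\gamma$, counted from its last slip, reaches its toughness. The toughnesses are independent, are redrawn after each slip, and are exponentially distributed with a common mean $T=1/\beta$. Thus the failure rate per unit strain is
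\begin{equation}
\beta V_c\,g_c^+ .
\label{rate}
\end{equation}
For an isolated contact this is ordinary static friction with a random threshold, as in Ref.~\cite{braun}. An exponential law of yield energies is the usual choice in trap models \cite{bouchaud,sgr}, but here nothing is thermally activated.

The second rule is Newton's law. A failed slider of effective mass $\mu_c$ obeys $\mu_c\ddot x_c=\tau_c-f_c=g_c$, while the grains follow in force balance. The shear is so slow that $\gamma$ and the other sliders stay fixed meanwhile. As for a block of Burridge and Knopoff \cite{bk} with Coulomb friction, the motion is half a harmonic oscillation, after which the slider sticks again:
\begin{equation}
x_c\to x_c+\ell,\qquad \ell=2g_c/K_{cc} .
\label{slip}
\end{equation}
The slip reverses $g_c$, dissipates the energy $f_c\ell$, and changes the overloads and failure rates of the other contacts. Sliders never move backward, so no event has a reverse and there is no detailed balance.

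{\bf Results.---}
The following statements hold for every network satisfying (a) and (b), every $T>0$ and every tracer.

(i) At $F=0$ the contact forces relax exponentially fast, from any initial state, to the distribution
\begin{equation}
\nu\propto e^{-U/T}
\label{gibbs}
\end{equation}
with respect to the flat measure on force networks in balance.

(ii) Start from $\nu$ and switch on the force $F$ at $\gamma=0$. Let ${\cal P}_F$ be the distribution of $Z$ at strain $\gamma$, and $\langle\cdots\rangle_F$ the corresponding average. For all $F$ and $\gamma$,
\begin{equation}
d{\cal P}_{-F}(Z)=e^{-FZ/T}\,d{\cal P}_F(Z),
\label{ft}
\end{equation}
and for all $\gamma$,
\begin{equation}
\langle Z^2\rangle_0=2T\lim_{F\to0}\frac{\langle Z\rangle_F}{F}.
\label{fdt}
\end{equation}

(iii) At $F=0$, $Z/\sqrt\gamma$ becomes Gaussian as $\gamma\to\infty$, with variance $2D$ and $0<D<\infty$. Under a constant force the tracer reaches a steady drift $v(F)$ per unit strain. The mobility $\chi=\lim_{F\to0}v(F)/F$ exists, and
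\begin{equation}
T_{\rm eff}\equiv D/\chi=T .
\label{einstein}
\end{equation}

Equation (\ref{fdt}) says that the parametric plot of fluctuation against response is the same straight line for all tracers. The coefficients per unit time are $\dot\gamma D$ and $\dot\gamma\chi$, so their ratio does not depend on the shear rate.

We begin with a geometric picture of the motion. Write $K=A^TA$, where $A$ has $r$ rows and columns $a_c$, and put $y=-A\xi$ and $p=AV$. Then
\begin{equation}
g_c=a_c\cdot y+Fs_c,\qquad U=\tfrac12|y|^2,\qquad a_c\cdot p=k_cV_c,\qquad p\cdot y=V\cdot g .
\end{equation}
Between slips $y$ moves at the constant velocity $p$. A slip sends $y$ to $y-\ell a_c$, its mirror image in the hyperplane $g_c=0$.

Fix any $F_0$. Below, $C$ and $\kappa$ denote positive constants that may change from line to line and are uniform for $|F|\le F_0$. Choose $\lambda$ so large that every $d_c=\lambda k_cV_c-Fs_c$ exceeds a positive constant, and let $\rho=|y+\lambda p|$. Since $a_c\cdot(y+\lambda p)=g_c+d_c$, a slip changes $\rho^2$ by
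\begin{equation}
-2\ell(g_c+d_c)+\ell^2K_{cc}=-2d_c\ell .
\label{drop}
\end{equation}
Thus $\rho$ can grow only between slips. Summing Eq.~(\ref{drop}) over the slips also bounds their total length, and we obtain
\begin{equation}
\rho(\gamma)\le\rho(0)+|p|\gamma,\qquad |Z|\le C\,[\rho(0)+|p|\gamma]^2 .
\label{bound}
\end{equation}
Given $y(0)$, the failure rates are therefore bounded on any finite interval, and the number of slips is dominated by a Poisson variable.

We now derive (ii) by comparing a history with a reversed one, as in the work relations for thermal systems \cite{crooks}. The plain time reverse is impossible here, so we combine it with an inversion. A history is specified by $y(0)$, the contacts $c_1,\dots,c_N$ that slip, and the strains $t_1<\dots<t_N$ at which they do. Its probability density is
\begin{equation}
\nu(y(0))\,\exp\Big[-\beta\int_0^\gamma V\cdot g^+dt\Big]\prod_{j=1}^N\beta V_{c_j}\,g^+_{c_j}(t_j^-).
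\label{weight}
\end{equation}
A slip changes $Z$ by $s_c\ell$ and $U$ by $Fs_c\ell$. Between slips $Z$ is constant and $dU/d\gamma=V\cdot g$. Hence
\begin{equation}
U(\gamma)-U(0)=FZ+\int_0^\gamma V\cdot(g^+-g^-)\,dt .
\label{balance}
\end{equation}

Consider the path $\tilde y(t)=-y(\gamma-t)$ under the force $-F$. Its overloads are $\tilde g(t)=-g(\gamma-t)$, and it moves with velocity $p$. A slip reverses the overload of its contact, so each jump of $\tilde y$ is a forward slip of the same contact, at the same overload and of the same length as the original one. Thus $\tilde y$ is an allowed history with the same $Z$. The correspondence is one to one, and it has unit Jacobian because $y(\gamma)$ is an isometric image of $y(0)$ at fixed $t_j$.

The density of $\tilde y$ is given by (\ref{weight}) with $\nu(y(\gamma))$ in place of $\nu(y(0))$ and $g^-$ in place of $g^+$ in the exponent. By Eq.~(\ref{balance}) it equals $e^{-\beta FZ}$ times the density of $y$. This proves Eq.~(\ref{ft}).

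At $F=0$ the two histories are equally likely, so $y(\gamma)$ is distributed as $-y(0)$, and $\nu$ is stationary. Under $\nu$, $g_c$ is a centered Gaussian of variance $TK_{cc}$. The mean slip per unit strain is then $2\beta V_c\langle(g_c^+)^2\rangle/K_{cc}=V_c$. It follows that $\langle Z\rangle_0=0$, and that the packing dissipates $f\cdot V>0$ per unit strain.

To obtain the linear response, define
\[
\Phi(q)=\frac{e^{-q}-1+q}{q^2(1+e^{-q})}.
\]
This function is smooth, with $0<\Phi\le\frac12$ and $|\Phi(q)-\frac14|\le C|q|$. Put $q=\beta FZ$. Equation (\ref{ft}) gives $\langle e^{-q}\rangle_F=1$, so that $\langle q\rangle_F=\langle q^2\Phi(q)(1+e^{-q})\rangle_F$. Using Eq.~(\ref{ft}) once more,
\begin{equation}
\frac{\langle Z\rangle_F}{F}=\beta\,\langle Z^2\Phi(\beta FZ)\rangle_F+\beta\,\langle Z^2\Phi(\beta FZ)\rangle_{-F}.
\label{identity}
\end{equation}
For fixed $y(0)$, $c_j$ and $t_j$, both $Z$ and the normalized density (\ref{weight}) are continuous in $F$. Together with the bound (\ref{bound}), this makes the moments of $Z$ continuous in $F$ and lets us take $F\to0$ in Eq.~(\ref{identity}). The result is Eq.~(\ref{fdt}).

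Experiments keep the force on for a long time, so the limits must also be taken in the opposite order. For this we need to know that the packing forgets its initial state. We use Harris' theorem in the following form \cite{hm}. Suppose that a Markov kernel ${\cal K}$ and a function $G\ge1$ satisfy ${\cal K}G\le aG+C$ with $a<1$. Suppose also that, for some $R>2C/(1-a)$, all the measures ${\cal K}(y,\cdot)$ with $G(y)\le R$ dominate one nonzero measure. Then the stationary distribution is unique, and the mean of any function bounded by $G$ converges geometrically to its stationary value, with an error proportional to $G(y)$. The constants depend only on $a$, $C$, $R$ and the mass of the dominated measure.

Take $G=e^{\theta\rho}$ with a fixed $0<\theta\le1$. By Eq.~(\ref{drop}), a slip lowers $\rho$ by at least $2d_cg_c/(K_{cc}\rho)$. This quantity is bounded, since $g_c\le|a_c|\rho$, so the slip lowers $G$ by at least $\kappa\theta Gg_c/\rho$. The generator ${\cal L}$ of the dynamics therefore satisfies
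\begin{equation}
{\cal L}G\le\frac{\theta G}{\rho}\Big[\lambda|p|^2+V\cdot g^+-V\cdot g^--\kappa|g^+|^2\Big]\le\frac{\theta G}{\rho}\,(C-\kappa|g|).
\end{equation}
The $a_c$ span the whole space, so $|g|\ge\kappa\rho-C$. Moreover ${\cal L}G\le|p|G$ everywhere. Hence ${\cal L}G\le-\kappa G+C$. This gives the first condition, with the same $a$ and $C$, for the evolution over any strain $\gamma_0\ge1$.

For the second condition, choose contacts $c_1,\dots,c_r$ whose vectors $a_{c_j}$ form a basis, and let $R_j$ be the linear reflection along $a_{c_j}$. If exactly these contacts slip, in this order, at the strains ${\bf t}=(t_1,\dots,t_r)$, then
\begin{equation}
y(\gamma_0)=R_r\cdots R_1\,y(0)+\Lambda{\bf t}+\gamma_0p+O(F),
\end{equation}
where the last term depends only on $F$. Column $j$ of $\Lambda$ is $R_r\cdots R_{j+1}(R_jp-p)$. Because $a_{c_j}\cdot p>0$, this is a nonzero multiple of $a_{c_j}$ plus a combination of later basis vectors. So $\Lambda$ is invertible.

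Given a reference schedule ${\bf t}^0$, any point of the unit ball around $\Lambda{\bf t}^0+\gamma_0p$ is then obtained, from any $y(0)$ with $G\le R$, by a schedule with $|{\bf t}-{\bf t}^0|\le C$. This constant does not depend on ${\bf t}^0$ or $\gamma_0$. Sticking raises every overload at a positive rate. We can therefore choose the gaps in ${\bf t}^0$, one after another, so long that all these schedules are ordered and have $g_{c_j}\ge1$ at each slip. We then take $\gamma_0$ beyond their last slips. Such histories have a density bounded below, so the distribution of $y(\gamma_0)$ dominates a fixed multiple of the flat measure on the ball. Harris' theorem applies, uniformly for $|F|\le F_0$. At $F=0$ it proves (i).

Next we turn to the displacement at large strain. By Eq.~(\ref{bound}) it is enough to consider integer $\gamma$. Let $\zeta(y)$ be the mean displacement in one unit of strain starting from $y$, and let $v(F)$ be its stationary average. Define $\psi(y)=\sum_{j\ge0}[\langle\zeta(y(j))\rangle_y-v]$, where the average is over histories that start at $y$. Harris' theorem with $\theta=\frac14$ gives $|\psi|\le Ce^{\rho/4}$. Then
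\[
Z-v\gamma+\psi(y(\gamma))-\psi(y(0))
\]
is a martingale whose increments are bounded by $Ce^{\rho/4}$. The case $\theta=1$ shows that the increments have bounded fourth moments, and that their mean squares converge geometrically to a limit $2D(F)$. With Burkholder's inequality \cite{hall} we get, uniformly in $F$,
\begin{equation}
\langle Z\rangle_F=v\gamma+O(1),\quad
\langle(Z-v\gamma)^2\rangle_F=2D(F)\gamma+O(\sqrt\gamma),\quad
\langle(Z-v\gamma)^4\rangle_F=O(\gamma^2).
\label{moments}
\end{equation}
The martingale central limit theorem \cite{hall} gives the Gaussian limit. The functions $v(F)$ and $D(F)$ are uniform limits of continuous functions, and hence continuous, with $v(0)=0$ and $D(0)=D$.

We now let the strain grow as the force decreases, a device familiar from Ref.~\cite{lr}. Put $\bar v=\max|v(\pm F)|$. Equations (\ref{identity}) and (\ref{moments}) give
\[
\bar v\le C/\gamma+C|F|(1+\bar v^2\gamma).
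\]
With $\gamma\simeq1/|F|$ this reads $\bar v\le C|F|+C\bar v^2$. Since $\bar v\to0$, we conclude that $\bar v=O(F)$.

Now take $\gamma\simeq|F|^{-3/2}$. Then $\bar v\gamma=o(\sqrt\gamma)$, so $\langle Z^2\rangle_{\pm F}=2D\gamma+o(\gamma)$. Replacing $\Phi$ by $\frac14$ in Eq.~(\ref{identity}) costs $O(|F|\gamma^{3/2})=o(\gamma)$. The left side of that equation is $\gamma v(F)/F+O(1/|F|)$, and $1/|F|=o(\gamma)$. Dividing by $\gamma$ we find $v(F)/F\to\beta D$, which is Eq.~(\ref{einstein}) once we know that $D>0$.

That the tracer does diffuse follows from a fluctuation-response inequality of the kind used in Ref.~\cite{ds}. At $F=0$, take a mechanism $w=Bu$ and replace $V$ by $V+\epsilon w$ in the rates (\ref{rate}), with $\epsilon$ small. Since $Aw=0$, we still have $p=A(V+\epsilon w)$. The argument leading to Eq.~(\ref{ft}) then shows that $\nu$ remains stationary. The mean slips become $V+\epsilon w$, and the mean of $Z$ becomes $\epsilon\gamma\,s\cdot w=\epsilon\gamma\,\phi\cdot u$.

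We may differentiate this mean under the weight (\ref{weight}), because the numbers of slips $N_c$ have all exponential moments. This gives $\langle ZY\rangle_0=\gamma\,\phi\cdot u$, where
\[
Y=\sum_c\frac{w_c}{V_c}\Big[N_c-\int_0^\gamma\beta V_cg_c^+dt\Big],\qquad
\langle Y^2\rangle_0=\frac{\gamma}{\sqrt{2\pi T}}\sum_c\eta_cw_c^2,\qquad \eta_c=\frac{\sqrt{K_{cc}}}{V_c}.
\]
Applying the Cauchy-Schwarz inequality and optimizing over $u$, we obtain
\begin{equation}
D\ge\sqrt{\pi T/2}\;\phi\cdot(B^T\eta B)^{-1}\phi>0 ,
\end{equation}
with $\eta$ the diagonal matrix of the $\eta_c$. This completes the proof of (iii).

The steady state (\ref{gibbs}) is the one that Edwards postulated: jammed states with equal $U$ are equally probable. Their density is $e^{S(U)}\propto U^{r/2-1}$, and $\langle\partial S/\partial U\rangle=1/T$ for $r>2$. The configurational and dynamical temperatures compared numerically in Ref.~\cite{mk} thus coincide exactly in this model. When $f=\Gamma kV$ we have $U=E-\Gamma\sigma+{\rm const}$, where $E$ is the elastic energy and $\sigma=b\cdot\tau$ is the shear stress times the volume. The measure is then flat at fixed energy and stress.

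The reason behind (\ref{gibbs}) is known from sampling algorithms. Event-chain Monte Carlo methods \cite{peters,mkk} also trigger an event when an exponential budget of energy is spent, and they preserve the Boltzmann weight without detailed balance. There the event changes an auxiliary velocity. Here the shear fixes the velocity, and the Coulomb overshoot supplies the event.

One may ask whether other failure laws would do as well. They would not. Keep the slip rule (\ref{slip}), set $F=0$, and allow any continuous rates $h_c(g_c)$ that vanish for $g_c\le0$. Call the network nondegenerate if the functions $g_c^2$ are linearly independent on the hyperplane $p\cdot y=0$. {\it If a nondegenerate network has a steady state whose density is a positive, continuously differentiable function $\Psi(U)$, then every $h_c$ is proportional to $g_c^+$ and $\Psi$ is a Boltzmann factor.}

To see this, put $H_c(g)=h_c(g)-h_c(-g)$. Reflections preserve $U$ and the flat measure, so the stationary master equation is
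\begin{equation}
-\frac{\Psi'(U)}{\Psi(U)}\;V\cdot g=\sum_cH_c(g_c).
\label{master}
\end{equation}
On the hyperplane the left side vanishes. Smooth the resulting identity there with an even, compactly supported kernel, and take its Hessian. Nondegeneracy forces the second derivative of each smoothed $H_c$ to vanish. Removing the smoothing and using that $H_c$ is odd, we get $H_c(g)=\alpha_cg$. The linear form $\alpha\cdot g$ vanishes wherever $V\cdot g$ does, so it is a constant multiple of $V\cdot g$. By Eq.~(\ref{master}), $\Psi'/\Psi$ is constant, as claimed.

Nondegeneracy is easy to check. Let $Q$ be the orthogonal projector onto the vectors $k^{-1/2}g$ with $g$ in balance and $V\cdot g=0$. The squares have the Gram matrix $Q_{cc'}^2$, whose rows sum to $Q_{cc}$. This matrix is strictly diagonally dominant, and so invertible, whenever $Q_{cc}=K_{cc}/k_c-k_cV_c^2/(V\cdot kV)>\frac12$ for all $c$.

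The stationarity of $\nu$ and Eq.~(\ref{fdt}) extend to nonlinear energies and to other observables. Let $U(\xi)$ be any smooth function that is unchanged by mechanisms, with a Hessian lying between two positive multiples of $K$. Let ${\cal O}(\xi)$ be a smooth observable with bounded first and second derivatives and a gradient that is unchanged by mechanisms. For small $F$ put $g=-\nabla(U-F{\cal O})$, and let $Z$ be the increment of ${\cal O}$. We keep the rates (\ref{rate}), with $V$ now a prescribed positive vector. By Newton's law, a slip ends where $U-F{\cal O}$ returns to its initial value.

Each slip has length $O(1+|y|)$ and raises $\sqrt{1+U-\min U}$ by a bounded amount. The number of slips is therefore dominated by a linear birth process, and all moments are finite. Equation (\ref{balance}) is unchanged. A slip that takes $g_c$ to $g_c'$ has Jacobian $g_c/|g_c'|$, which cancels the ratio of the rates in the two histories. The history $-\xi(\gamma-t)$ belongs to the inverted system, with energy $U(-\xi)$, observable $-{\cal O}(-\xi)$ and force $-F$. So Eqs.~(\ref{ft}) and (\ref{identity}) hold with $-F$ referring to that system. At $F=0$ they show, as before, that $\nu\propto e^{-U/T}$ is stationary and that $Z$ has the same distribution in both systems. Equation (\ref{fdt}) follows.

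In particular, the shear stress measures the same $T$ as the tracers. If $U=E+PW$ includes the work of a pressure $P$ on a volume function $W(\xi)$, the weight is $\exp(-E/T-W/X)$ with compactivity $X=T/P$. This is the relation measured in Ref.~\cite{zeng}.

Finally, the kinetic temperature behaves quite differently. A slip at overload $g_c$ contributes $\frac\pi2(K_{cc}/\mu_c)^{1/2}(g_c/K_{cc})^2$ to $\int\dot x_c^2$ taken over time. Averaging with the rate (\ref{rate}) and the weight (\ref{gibbs}) of the linear network gives, for a tracer of mass $m$ and to leading order in the shear rate,
\begin{equation}
m\langle\dot z^2\rangle=m\dot\gamma\sum_cs_c^2V_c\sqrt{\frac{\pi T}{2\mu_c}} .
\end{equation}
This depends on the tracer and is much smaller than $T$ at slow shear. Both features were observed in Ref.~\cite{swm}.

{\bf Summary.---}
In a sheared network of frictional contacts, the equality of tracer temperatures is an exact law. It holds for all sizes, shapes and directions, the common value is a property of the contacts, and it is the temperature of an exact Edwards measure. Among rates that depend on the local overload, Edwards' hypothesis requires exponentially distributed toughness in every nondegenerate network.

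The result has clear limits. The contact network is fixed and its friction forces are assumed to balance. All contacts, including those of the tracer, have the same mean toughness. Slips lose energy only to friction, and they change the failure rates of their neighbors without starting instantaneous avalanches. For nonlinear energies we have not proved uniqueness or the long-time statement (iii). Whether real beads, which change neighbors, satisfy the same identities exactly remains open.

Equation (\ref{ft}) offers a test that goes beyond second moments. For the 3.97 mm nylon tracers of Ref.~\cite{swm}, the reported densities and temperature give $FZ/T\approx0.8$ at a displacement of one diameter. The model then predicts that, just after the force is applied, this displacement is about $e^{0.8}$ times as likely as it is under the opposite force.

\end{document}
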